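# Any two even moments determine normal convergence in Wiener chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azmoodeh, Malicet, Mijoule and Poly proved that a sequence in a fixed Wiener chaos is asymptotically standard normal as soon as its variance and one other even moment converge to their Gaussian values. They conjectured that any two distinct even moments suffice. We prove this conjecture in their general setting of Markov diffusion generators. We also obtain a total variation bound with an absolute constant, and show that ‖X‖₂ₖ/‖N‖₂ₖ is nondecreasing in k when X belongs to a chaos and N is standard normal.

## 1. Introduction

### Setting

We work in the framework of [3]. Let $\mathcal L$ be a self-adjoint Markov generator on $L^2(\Omega,\mathbb P)$. Put $\Gamma(X)=\frac12\mathcal L(X^2)-X\mathcal LX$ and $\mathcal H_p=\ker(\mathcal L+p)$. We assume:

- **(a)** $\mathcal L\phi(X)=\phi'(X)\mathcal LX+\phi''(X)\Gamma(X)$ for every eigenfunction $X$ and every $\phi\in C_b^2(\mathbb R)$.
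- **(b)** $L^2(\mathbb P)=\bigoplus_{p=0}^\infty\mathcal H_p$.
- **(c)** If $X\in\mathcal H_p$ and $Y\in\mathcal H_q$, then $XY\in\bigoplus_{j\le p+q}\mathcal H_j$.

The main example is the Ornstein–Uhlenbeck generator, for which $\mathcal H_p$ is the $p$th Wiener chaos. Laguerre generators and tensor products of such structures are further examples.

Let $N$ be standard normal, and write
$$m_k=m_k(X)=\frac{\mathbb E X^{2k}}{(2k-1)!!},\qquad m_0=1,\qquad \kappa_4(X)=\mathbb EX^4-3(\mathbb EX^2)^2 .$$

### Previous results

For $X_n\in\mathcal H_p$ and $1\le k<l$, consider the implication
$$m_k(X_n)\to1\ \text{ and }\ m_l(X_n)\to1\quad\Longrightarrow\quad X_n\to N\ \text{in law}. \tag{1}$$

The case $(k,l)=(1,2)$ is the fourth moment theorem of Nualart and Peccati [11]. It was quantified by Nourdin and Peccati [9, 10], and extended to Markov generators by Ledoux [7] and by Azmoodeh, Campese and Poly [1].

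The main theorem of Azmoodeh, Malicet, Mijoule and Poly [3] is (1) for $k=1$ and all $l$, together with the bound $d_{TV}(X,N)\le C_l\sqrt{m_l-1}$ when $m_1=1$. They also verified the pairs $(2,3),(2,4),(2,5),(3,4),(3,5)$. They showed that their method fails for $(4,5)$, that is, for the eighth and tenth moments, and stated the general case as their Conjecture 1.

Later work has strengthened the mode and rate of convergence [5, 6, 8], and treated sums of chaoses [4] and other target laws [2]. To my knowledge the conjecture has remained open.

### New results

For $1\le k<l$ define
$$\delta_{k,l}(X)=\frac{k\,(m_l-1)-l\,(m_k-1)}{l-k}.$$
This depends only on the moments of orders $2k$ and $2l$.

**Theorem 1.** *Assume (a)–(c). For all $p\ge1$, $X\in\mathcal H_p$ and $1\le k<l$,*
$$\delta_{k,l}(X)\ \ge\ \frac1{200}\Big[(\mathbb EX^2-1)^2+\tfrac13\kappa_4(X)\Big]\ \ge\ 0, \tag{2}$$
$$d_{TV}(X,N)\le 29\sqrt{\delta_{k,l}(X)} . \tag{3}$$

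No normalization of $X$ is assumed. The constants do not depend on $k,l,p$ or $\mathcal L$, and we have not optimized them. The exponent $1/2$ in (3) is sharp (Section 6).

**Theorem 2 (Conjecture 1 of [3]).** *Assume (a)–(c), and fix $p\ge1$ and $1\le k<l$. A sequence $X_n\in\mathcal H_p$ converges in law to $N$ if and only if*
$$\mathbb EX_n^{2k}\to(2k-1)!!\quad\text{and}\quad \mathbb EX_n^{2l}\to(2l-1)!! .$$
*The "if" part remains true when $p$ and $\mathcal L$ depend on $n$.*

*In a Wiener chaos of order $p\ge2$, convergence of the moments with orders in a set $I\subset\{1,2,\dots\}$ to their Gaussian values forces normal convergence if and only if $I$ contains two even integers.*

The next theorem sharpens the inequality $m_l\ge m_1^l$ of [3].

**Theorem 3.** *Assume (a)–(c). For $p\ge1$ and $0\ne X\in\mathcal H_p$,*
$$\frac{\|X\|_2}{\|N\|_2}\le\frac{\|X\|_4}{\|N\|_4}\le\frac{\|X\|_6}{\|N\|_6}\le\cdots,$$
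*and all the inequalities are strict unless $X$ is Gaussian.*

### Method

We follow the spectral approach of [7, 1, 3]. The proof in [3] rests on one scalar inequality for each Hermite polynomial. We show that these scalars are the diagonal of a positive semidefinite matrix, whose off-diagonal entries are also linear in the moments of $X$ (Section 2). The off-diagonal entries yield a recursive moment inequality, which implies Theorem 1 (Section 3). That inequality is proved by an exact Hermite expansion (Section 4) with positive semidefinite coefficient matrices (Section 5).

## 2. A Gram matrix of moments

Fix $p\ge1$ and $X\in\mathcal H_p$. Put $A=-\mathcal L/p$ and $\tau=\Gamma(X)/p$.

By (c), a polynomial of degree $i$ in $X$ is a finite sum of eigenfunctions of $A$ with eigenvalues in $[0,i]$. Also by (c), $X$ and $\tau$ have moments of all orders. Since $A$ is closed, a cutoff extends (a) to all $\phi\in C^2$ such that $\phi,\phi',\phi''$ have polynomial growth:
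$$A\phi(X)=X\phi'(X)-\tau\phi''(X). \tag{4}$$
Taking expectations gives
$$\mathbb E[Xf(X)]=\mathbb E[\tau f'(X)] \tag{5}$$
for $f\in C^1$ with $f'$ of polynomial growth.

Define a linear functional on polynomials by
$$\nu(P)=\mathbb E[(\tau-1)P(X)].$$
By (5),
$$\nu(x^{2j})=(2j-1)!!\,(m_{j+1}-m_j). \tag{6}$$
We also set
$$\Delta_j=m_{j+1}-2m_j+m_{j-1},\qquad F_n=\sum_{j=1}^n j\Delta_j=nm_{n+1}-(n+1)m_n+1 .$$
Thus $F_n=\delta_{n,n+1}$, and $F_1=\Delta_1=(m_1-1)^2+\kappa_4/3$.

Let $h_i=H_i/i!$, where $H_i$ is the monic Hermite polynomial for the standard normal law, and let $h_i=0$ for $i<0$. We use the classical identities
$$h_i'=h_{i-1},\qquad xh_i'-h_i''=ih_i,\qquad \frac{x^n}{n!}=\sum_{a\ge0}\frac{h_{n-2a}}{2^aa!}. \tag{7}$$

**Lemma 4.** *There are vectors $\psi_2,\psi_3,\dots$ in a real Hilbert space such that*
$$g_{ij}:=\langle\psi_i,\psi_j\rangle=\nu(h_{i-2}h_j)\qquad\text{for }2\le i\le j .$$

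*Proof.* Let $f_i=h_i(X)$. By (4) and (7), as in [3, (4.5)],
$$(i-A)f_i=(\tau-1)h_{i-2}(X). \tag{8}$$
Let $\Pi_\lambda$ be the spectral projection of $A$ onto $[0,\lambda]$. Define $\psi_i\in L^2(\mathbb R_+;L^2(\mathbb P))$ by
$$\psi_i(\lambda)=\mathbf 1_{\{\lambda<i\}}\,\Pi_\lambda f_i .$$
The spectral support of $f_i$ lies in $[0,i]$, so $\int_0^i\Pi_\lambda f_i\,d\lambda=(i-A)f_i$. Hence, for $i\le j$,
$$\langle\psi_i,\psi_j\rangle=\int_0^i\mathbb E[(\Pi_\lambda f_i)f_j]\,d\lambda=\mathbb E[f_j\,(i-A)f_i]=\nu(h_{i-2}h_j).\qquad\square$$

The inequalities $g_{ii}\ge0$ are those of [3, Lemma 4.1]. Expanding $h_{i-2}h_j$ in monomials and using (6) gives
$$\begin{aligned}
2g_{22}&=\Delta_1,& 8g_{24}&=\Delta_2-\Delta_1,& 16g_{44}&=5\Delta_3-2\Delta_2+\Delta_1,\\
2g_{33}&=\Delta_2,& 8g_{35}&=\Delta_3-\Delta_2,& 48g_{55}&=7\Delta_4-6\Delta_3+3\Delta_2 .
\end{aligned}\tag{9}$$

We also need two standard estimates. Since $f_2$ has spectral support in $[0,2]$, identity (8) gives, as in [1],
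$$\mathbb E(\tau-1)^2=\|(2-A)f_2\|_2^2\le2\,\mathbb E[f_2(2-A)f_2]=F_1 . \tag{10}$$
By Stein's method, (5) implies $d_{TV}(X,N)\le2\,\mathbb E|\tau-1|$; see [9, 7]. Therefore
$$d_{TV}(X,N)\le2\sqrt{F_1}. \tag{11}$$

## 3. Reduction to a recursive inequality

Let
$$c_j=4^{-j}\binom{2j}{j},\qquad w_j=(4j+11)c_j .$$

**Proposition 5.** *For every $n\ge5$,*
$$\sum_{j=1}^n w_j\,j\Delta_j\ge0 .$$

This is proved in Sections 4 and 5.

*Proof of Theorem 1, assuming Proposition 5.* We show that
$$F_n\ge F_1/200\qquad\text{for all }n\ge1. \tag{12}$$

**Small $n$.** By (9), $\Delta_1\ge0$ and $\Delta_2\ge0$. The following are also nonnegative:
$$\begin{aligned}
I_1&=32\|\psi_4+\tfrac14\psi_2\|^2=10\Delta_3-2\Delta_2+\Delta_1,\\
I_2&=48\|\psi_5\|^2=7\Delta_4-6\Delta_3+3\Delta_2,\\
I_3&=48\|\psi_5+\tfrac34\psi_3\|^2=7\Delta_4+3\Delta_3+\tfrac{15}2\Delta_2 .
\end{aligned}$$
Then (12) holds for $n\le4$, because
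$$F_2=2\Delta_2+F_1,\qquad F_3=\tfrac3{10}I_1+\tfrac{13}5\Delta_2+\tfrac7{10}F_1,$$
$$F_4=\tfrac47I_2+\tfrac9{14}I_1+\tfrac{11}7\Delta_2+\tfrac5{14}F_1 .$$

**The case $n\ge5$.** We have
$$w_{j+1}-w_j=c_j\,\frac{4j-7}{2j+2},$$
which is positive for $j\ge2$. Put $\Sigma_n=\sum_{j=1}^{n-1}(w_{j+1}-w_j)F_j$. Since $j\Delta_j=F_j-F_{j-1}$, summation by parts turns Proposition 5 into $w_nF_n\ge \Sigma_n$. Consequently
$$\Sigma_{n+1}=\Sigma_n+(w_{n+1}-w_n)F_n\ge\frac{w_{n+1}}{w_n}\Sigma_n .$$
So $F_n\ge \Sigma_n/w_n\ge \Sigma_5/w_5$ for all $n\ge5$. Now $256\,w_5=1953$, and
$$\begin{aligned}
256\,\Sigma_5&=-96F_1+16F_2+50F_3+63F_4\\
&=33\Delta_1+258\Delta_2+339\Delta_3+252\Delta_4\\
&=36I_3+\tfrac{231}{10}I_1+\tfrac{171}5\Delta_2+\tfrac{99}{10}F_1 .
\end{aligned}$$
Since $99/19530>1/200$, this proves (12).

**Conclusion.** Summing the identity
$$\frac{m_{n+1}-1}{n+1}-\frac{m_n-1}{n}=\frac{F_n}{n(n+1)}$$
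over $k\le n<l$ gives
$$\delta_{k,l}=\frac{kl}{l-k}\sum_{n=k}^{l-1}\frac{F_n}{n(n+1)} .$$
This is a convex combination of $F_k,\dots,F_{l-1}$, so (12) gives (2). Then (3) follows from (11), since $2\sqrt{200}<29$. $\square$

## 4. An exact Hermite expansion

Define the polynomials
$$\rho_j=\frac{x^{2j}}{2^jj!},\qquad R_n=\sum_{j=0}^n\rho_j,\qquad P_n=(2n+1)\rho_n-R_n,$$
$$Q_n=\sum_{j=0}^nP_j=\sum_{j=0}^n(3j-n)\rho_j,$$
$$T_n=(n+\tfrac{11}4)P_n-Q_{n-1}=(n+\tfrac{19}4)P_n-2Q_n+Q_{n-1}. \tag{13}$$

We have $P_0=0$ and $P_j-P_{j-1}=2j\rho_j-(2j-1)\rho_{j-1}$. By (6), $\nu(\rho_j)=c_j(m_{j+1}-m_j)$. Since $(2j-1)c_{j-1}=2jc_j$, it follows that $\nu(P_n)=\sum_{j=1}^n2jc_j\Delta_j$. Hence
$$\nu(T_n)=\frac12\sum_{j=1}^nw_j\,j\Delta_j . \tag{14}$$
So Proposition 5 says that $\nu(T_n)\ge0$.

For a function $f(a,b)$ of two integers, define the polynomial
$$S_m[f]=\sum_{a,b\ge0}\frac{f(a,b)}{2^{a+b}a!\,b!}\,h_{m-2a}h_{m-2b}.$$
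The sum is finite and depends only on the symmetrization of $f$. Put
$$Df(a,b)=2a\,f(a-1,b)+2b\,f(a,b-1).$$
Shifting indices and using (7), we get
$$\begin{aligned}
S_{m-2}[f]&=S_m[4ab\,f(a-1,b-1)],\\
(S_m[f])''&=2S_{m-1}[f]+S_m[Df],\\
x\,(S_m[f])'&=S_m[2(m-a-b)f+Df].
\end{aligned}\tag{15}$$

From now on, write
$$r=a-b,\qquad\sigma=a+b,\qquad y=2\sigma+1,\qquad\beta_n=\frac{(n+1)!}{2^n},$$
and define the following functions of $r$:
$$J=\frac1{1-4r^2},\qquad K=1-J=\frac{4r^2}{4r^2-1},$$
$$L=\frac{8r^2}{(4r^2-1)(4r^2-9)},\qquad V=K+4L=\frac{4r^2-1}2\,L .$$

**Lemma 6.** *For $n\ge1$,*
$$P_n=\beta_n\Big(S_n[K]+S_{n+1}\big[\tfrac y2K\big]\Big), \tag{16}$$
$$Q_n=-\beta_n\Big(S_n[(y+2)L]+S_{n+1}\big[\tfrac12(y^2L-V)\big]\Big). \tag{17}$$

*Proof.* Write $\partial=d/dx$. The operator $x-\partial$ is injective on polynomials. By telescoping,
$$(x-\partial)R_n=x\rho_n=\beta_n\,\frac{x^n}{n!}\,\frac{x^{n+1}}{(n+1)!}.$$
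By (7),
$$(x-\partial)(h_ih_{j-1}-h_{i-1}h_j)=(j-i)h_ih_j .$$
Expand the two monomials by (7), and apply the last identity with $i=n-2a$ and $j=n+1-2b$, so that $j-i=2r+1$. This gives
$$\frac{R_n}{\beta_n}=S_n\Big[\frac1{2r+1}\Big]-S_{n+1}\Big[\frac{2a}{2r-1}\Big].$$
Symmetrizing the two kernels, we obtain
$$\frac{R_n}{\beta_n}=S_n[J]+S_{n+1}[J^*],\qquad J^*=(\sigma+\tfrac12)J-\tfrac12 . \tag{18}$$
Again by (7),
$$S_n[1]+S_{n+1}[\sigma]=\frac{x^{2n}}{n!^2}+\frac{x^{2n}}{(n+1)!(n-1)!}=\frac{(2n+1)\rho_n}{\beta_n}.$$
Subtracting (18) proves (16), because $\sigma-J^*=\frac y2K$.

For (17), note that $R_n''=\sum_{j<n}(2j+1)\rho_j$ and $xR_n'=\sum_{j\le n}2j\rho_j$. Hence
$$Q_n=P_n+R_n''+\tfrac12xR_n'-nR_n .$$
By (15), (16) and (18), $Q_n/\beta_n=S_n[q_0]+S_{n+1}[q_1]$, where
$$q_0=\tfrac32DJ-\sigma J+2J^*+K=\tfrac32DJ+\sigma J,$$
$$q_1=8abJ+\tfrac32DJ^*+(1-\sigma)J^*+(\sigma-J^*).$$
Now
$$DJ=(\sigma+r)J(r-1)+(\sigma-r)J(r+1)=-\frac{\sigma(8r^2+6)+16r^2}{(4r^2-1)(4r^2-9)},$$
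so $q_0=-(2\sigma+3)L=-(y+2)L$. Next, use $DJ^*=(\sigma-\frac12)DJ-\sigma$ and $4ab=\sigma^2-r^2$ to get
$$q_1=-2r^2J+(\sigma-\tfrac12)q_0=\tfrac12K-\tfrac12(y^2-4)L=-\tfrac12(y^2L-V).\qquad\square$$

Fix $n\ge5$. Put $U=n+\frac{19}4$ and $\varepsilon=\frac1{n+1}$. For $j=1,2$, define
$$\theta_j=UK+\big(n+5-\varepsilon(y-n+1-2j)^2\big)L+j\varepsilon V .$$

**Lemma 7.** *We have*
$$\frac{T_n}{\beta_n}=S_n[\theta_1]+S_{n+1}\big[\tfrac y2\theta_2-(1+2\varepsilon)V\big]. \tag{19}$$

*Proof.* Insert (16) and (17) into the last expression in (13). Use $\beta_{n-1}=2\varepsilon\beta_n$, and rewrite $S_{n-1}$ by the first rule in (15). The kernel of $S_n$ is
$$UK+(2y+4-\varepsilon y^2)L+\varepsilon V=\theta_1 .$$
The kernel of $S_{n+1}$ is
$$\tfrac y2UK+y^2L-V-8\varepsilon ab\,(y-2)L .$$
Since $8abL=\frac12y(y-2)L-V$, this equals
$$\tfrac y2\Big(UK+\big(2y-\varepsilon(y-2)^2\big)L+2\varepsilon V\Big)-(1+2\varepsilon)V .$$
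Finally, $2y-\varepsilon(y-2)^2=n+5-\varepsilon(y-n-3)^2$. $\square$

## 5. Positivity: proof of Proposition 5

Matrices in this section are finite and indexed by $s,t\in\{0,1,\dots,s_{\max}\}$. Write $d=|s-t|$. We denote the positive semidefinite order by $\succeq$, the entrywise product by $\circ$, the identity by $\mathbf I$, and the all-ones matrix by $\mathbf 1$. We repeatedly use Schur's theorem that the entrywise product of positive semidefinite matrices is positive semidefinite.

For a kernel $f$, define the matrix $[f]$ by
$$[f]_{st}=\begin{cases}f(\max(s,t)+1,\min(s,t)),&s\ne t,\\ 2f(s+1,s),&s=t.\end{cases}$$
Also put
$$(\mathbf G_0)_{st}=\frac1{\max(s,t)+1},\qquad(\mathbf G_1)_{st}=\frac{\min(s,t)}{\max(s,t)+1}.$$

Suppose that $f$ is symmetric and vanishes when $a=b$. Then $S_m[f]$ is twice the sum of its terms with $a>b$. Substituting $a=s+1$, $b=t$ and applying Lemma 4 gives
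$$\nu(S_m[f])=\frac12\sum_{0\le s,t\le m/2-1}(\mathbf G_0\circ[f])_{st}\Big\langle\frac{\psi_{m-2s}}{2^ss!},\frac{\psi_{m-2t}}{2^tt!}\Big\rangle. \tag{20}$$
This is nonnegative whenever $\mathbf G_0\circ[f]\succeq0$.

Both kernels in (19) are symmetric and vanish when $a=b$. Moreover, at $(a,b)=(\max(s,t)+1,\min(s,t))$ we have $y=2s+2t+3$, so
$$\frac{y/2}{\max(s,t)+1}=\big(\mathbf 1+\mathbf G_1+\tfrac12\mathbf G_0\big)_{st}.$$
By (14), (19) and (20), it therefore suffices to prove that the following two matrices are positive semidefinite:
$$\mathbf B_0=\mathbf G_0\circ[\theta_1]\qquad\big(0\le s,t\le\tfrac n2-1\big),$$
$$\mathbf B_1=\big(\mathbf 1+\mathbf G_1+\tfrac12\mathbf G_0\big)\circ[\theta_2]-(1+2\varepsilon)\,\mathbf G_0\circ[V]\qquad\big(0\le s,t\le\tfrac{n-1}2\big).$$

### 5.1. Two matrix lemmas

Define the Toeplitz matrices
$$\mathbf K=[K],\qquad\mathbf L=[L],\qquad\mathbf C=\mathbf K+\mathbf L,\qquad\mathbf M_{st}=(1-4d^2)\mathbf L_{st}.$$
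Off the diagonal, $\mathbf K_{st}=K(d+1)$ and $\mathbf L_{st}=L(d+1)$. The diagonal entries of $\mathbf K,\mathbf L,\mathbf C$ are $\frac83,-\frac{16}{15},\frac85$ respectively. Note that $[V]=\mathbf C+3\mathbf L$.

**Lemma 8.** *For every matrix size:*

1. $\mathbf K\succeq\frac{23}{15}\mathbf I$;
2. $-\frac85\mathbf I\preceq\mathbf L\preceq0$;
3. $\mathbf C\succeq\mathbf 1$;
4. $\mathbf M\succeq-2\mathbf C-\frac8{15}\mathbf I$.

*Proof.* We use Pólya's criterion: if $(u_d)_{d\ge0}$ is nonnegative, bounded and convex, then $(u_{|s-t|})\succeq0$. Indeed, such a sequence is a nonnegative combination of the constant sequence and the sequences $(q-d)_+$ with $q\ge1$. Each of the latter gives the Gram matrix of the indicators of integer intervals of length $q$.

(1) The matrix $\mathbf K-\frac{23}{15}\mathbf I$ has $u_0=\frac{17}{15}$ and $u_d=1+\frac1{(2d+1)(2d+3)}$ for $d\ge1$. This sequence is convex, since $u_0-2u_1+u_2=\frac1{35}$.

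(2) For $r\ge2$, the function $L=K\cdot\frac2{4r^2-9}$ is a product of positive, decreasing, convex functions, so it is positive and convex. The matrix $\mathbf L+\frac85\mathbf I$ has
$$(u_0,u_1,u_2)=\big(\tfrac{56}{105},\tfrac{32}{105},\tfrac8{105}\big),$$
so Pólya's criterion gives the lower bound. For the upper bound, telescoping gives
$$\sum_{r\ge2}L(r)=\frac94\sum_{r\ge2}\frac1{4r^2-9}-\frac14\sum_{r\ge2}\frac1{4r^2-1}=\frac94\cdot\frac{23}{90}-\frac14\cdot\frac16=\frac8{15}.$$
Thus $-\mathbf L$, whose diagonal entries are $\frac{16}{15}$, is diagonally dominant.

(3) Let $u_q=\frac3{4(2|q|+1)(2|q|+3)}$ for $q\in\mathbb Z$. By Pólya's criterion, $u_{s-t}=\langle z_s,z_t\rangle$ for some vectors $z_s$. We claim that
$$\mathbf C_{st}-1=u_{d-1}+2u_d+u_{d+1}.$$
For $d=0$, both sides equal $\frac35$. For $d\ge1$, both equal $\frac{12r^2-9}{(4r^2-1)(4r^2-9)}$ with $r=d+1$. So $\mathbf C-\mathbf 1$ is the Gram matrix of the vectors $z_s+z_{s+1}$.

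(4) The matrix $\mathbf M+2\cdot\mathbf 1+\frac8{15}\mathbf I$ has entries
$$u_d=\frac9{2d+5}-\frac1{2d+3}\qquad(d\ge0).$$
This sequence is positive, and it is convex because $(5/3)^3<9$. Apply Pólya's criterion and then (3). $\square$

**Lemma 9.** *For every matrix size,*
$$\mathbf G_0\succeq\operatorname{diag}\frac1{4(s+1)^2},\qquad\mathbf G_1\succeq\operatorname{diag}\frac{s}{(s+1)(2s+1)} .$$

*Proof.* Let $(z_j)_{j\ge j_0}$ be finitely supported, with partial sums $Z_j$. Let $\gamma_j>0$ for $j\ge j_0$, and put $\gamma_{j_0-1}=0$. By Cauchy–Schwarz,
$$\frac{z_j^2}{\gamma_{j-1}+\gamma_j}\le\frac{Z_{j-1}^2}{\gamma_{j-1}}+\frac{Z_j^2}{\gamma_j},$$
where the first term on the right is omitted for $j=j_0$. Summing over $j$ yields
$$\sum_{s,t}z_sz_t\sum_{j\ge\max(s,t)}\frac1{\gamma_j}=\sum_j\frac{Z_j^2}{\gamma_j}\ge\sum_s\frac{z_s^2}{2(\gamma_{s-1}+\gamma_s)} .$$

For $\mathbf G_0$, take $j_0=0$ and $\gamma_j=(j+1)(j+2)$.

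For $\mathbf G_1$, row and column $0$ vanish. Take $j_0=1$ and $\gamma_j=j(j+1)(j+2)/2$. Then $(\mathbf G_1)_{st}=st\sum_{j\ge\max(s,t)}\gamma_j^{-1}$ for $s,t\ge1$, and we apply the inequality to the sequence $(sz_s)$. $\square$

### 5.2. A lower bound for $[\theta_j]$

Put $\xi_s=s+1-\frac{n+2j}4$. For $y=2s+2t+3$,
$$(y-n+1-2j)^2=4(\xi_s+\xi_t)^2=16\xi_s\xi_t+4d^2 .$$
Since $n+5=U+\frac14$, we obtain
$$[\theta_j]=U\mathbf C+\tfrac14\mathbf L+16\varepsilon\,(\xi\xi^{\mathsf T})\circ(-\mathbf L)+\varepsilon(\mathbf M-\mathbf L)+j\varepsilon(\mathbf C+3\mathbf L).$$
The third term is positive semidefinite by Lemma 8(2). Bounding the remaining multiples of $\mathbf L$ and $\mathbf M$ from below by Lemma 8 gives
$$[\theta_1]\succeq(U-\varepsilon)\mathbf C-\eta_1\mathbf I,\qquad[\theta_2]\succeq U\mathbf C-\eta_2\mathbf I, \tag{21}$$
where
$$\eta_1=\tfrac25+\tfrac{56}{15}\varepsilon,\qquad\eta_2=\tfrac25+\tfrac{128}{15}\varepsilon .$$

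### 5.3. The matrix $\mathbf B_0$

Recall that $\mathbf C\succeq0$ has diagonal entries $\frac85$. By (21) and Lemma 9,
$$\mathbf B_0\succeq\operatorname{diag}\ \frac1{s+1}\Big(\frac{2(U-\varepsilon)}{5(s+1)}-\eta_1\Big).$$
Since $s+1\le n/2$ and $n\ge5$,
$$\frac{2(U-\varepsilon)}{5(s+1)}\ge\frac45+\frac3n>\frac25+\frac4n>\eta_1 .$$
Hence $\mathbf B_0\succeq0$.

### 5.4. The matrix $\mathbf B_1$

Use (21) and discard the positive semidefinite term $U\,\mathbf 1\circ\mathbf C$. This gives
$$\mathbf B_1\succeq U\,\mathbf G_1\circ\mathbf C+\mathbf G_0\circ\Big\{\big(\tfrac U2-1-2\varepsilon\big)\mathbf C-3(1+2\varepsilon)\mathbf L\Big\}-\eta_2\operatorname{diag}\frac{2s+\frac32}{s+1}.$$
For $n\ge5$ we have $\frac U2-1-2\varepsilon\ge3$. By Lemma 8, the matrix in braces therefore dominates
$$3\mathbf C-3\mathbf L=3\mathbf K\succeq\tfrac{23}5\mathbf I .$$
Together with Lemma 9, this yields
$$\mathbf B_1\succeq\operatorname{diag}\frac{\varphi(s)}{s+1},\qquad\varphi(s)=\frac{8U}5\cdot\frac s{2s+1}+\frac{23}5-\eta_2\Big(2s+\frac32\Big).$$

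The function $\varphi$ is concave on $[0,\frac{n-1}2]$, so it suffices to check the endpoints. Since $\eta_2<2$, we have $\varphi(0)>0$. At the other endpoint, using $\varepsilon(n+\frac12)\le1$,
$$\begin{aligned}
\varphi\Big(\frac{n-1}2\Big)&\ge\frac45\Big(n+\frac{19}4\Big)\Big(1-\frac1n\Big)+\frac{23}5-\frac25\Big(n+\frac12\Big)-\frac{128}{15}\\
&=\frac{2n}5-\frac{19}{5n}-\frac{17}{15}\ \ge\ \frac8{75}
\end{aligned}$$
for $n\ge5$. Hence $\mathbf B_1\succeq0$.

This proves Proposition 5 and completes the proof of Theorem 1. $\square$

## 6. Consequences

*Proof of Theorem 2.* If the two moments converge to their Gaussian values, then $\delta_{k,l}(X_n)\to0$. By (3), $X_n\to N$ in total variation. The constant in (3) is absolute, so $p$ and $\mathcal L$ may vary with $n$.

Conversely, a sequence in a fixed $\mathcal H_p$ that converges in law is bounded in every $L^q$ with $q<\infty$ [3, Lemma 2.1]. So all its moments converge to those of the limit.

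It remains to treat a set $I$ containing at most one even integer. For independent standard normal variables $N_1,\dots,N_p$ in the first chaos and $c>0$, the variable $X=cN_1\cdots N_p$ belongs to the $p$th Wiener chaos. Its odd moments vanish, and $c$ can be chosen to match any one even moment of $N$. For $p\ge2$ it is not Gaussian, since $\mathbb EX^4/(\mathbb EX^2)^2=3^p$. The constant sequence $X_n=X$ is the required counterexample. $\square$

*Proof of Theorem 3.* Let $k<l$, and rescale $X$ so that $m_k=1$. Then
$$\delta_{k,l}=\frac{k(m_l-1)}{l-k}.$$
By (2), $m_l\ge1$, which is the claimed inequality between the norm ratios. If equality holds, then $\delta_{k,l}=0$, and (3) shows that $X$ is Gaussian. $\square$

Finally, any two even moments also give the exact rate of convergence, together with the third moment. The optimal fourth moment theorem [10, Theorem 1.2] states the following. If $X_n$ has unit variance, lies in a fixed Wiener chaos of order $p\ge2$, and converges in law to $N$, then
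$$d_{TV}(X_n,N)\asymp\max\{|\mathbb EX_n^3|,\kappa_4(X_n)\},$$
with constants independent of $n$.

**Corollary 10.** *For such a sequence and any fixed $1\le k<l$, we have $\delta_{k,l}(X_n)\asymp\kappa_4(X_n)$, and hence*
$$d_{TV}(X_n,N)\asymp\max\{|\mathbb EX_n^3|,\ \delta_{k,l}(X_n)\}.$$

*Proof.* Write $X=X_n$. By (2), $\delta_{k,l}\ge\kappa_4/600$.

For the reverse bound, (6) shows that $\delta_{k,l}=\nu(P)$ for a fixed even polynomial $P$ of degree $2l-2$. Such a polynomial is a linear combination of $1$ and the $h_{i-2}h_i$ with $2\le i\le l$. Since $\nu(1)=m_1-1=0$, it suffices to bound each $g_{ii}$.

On the spectral support of $f_i$, the nonzero eigenvalues of $i-A$ are at least $1/p$. By (8), Hölder's inequality, Gaussian hypercontractivity and (10),
$$g_{ii}\le p\,\|(\tau-1)h_{i-2}(X)\|_2^2\le C_{p,i}\,\mathbb E(\tau-1)^2\le C_{p,i}\,\kappa_4(X)/3 .\qquad\square$$

For $X_n=(2n)^{-1/2}\sum_{i\le n}(N_i^2-1)$, we have $\mathbb EX_n^3=\sqrt{8/n}$ and $\kappa_4(X_n)=12/n$. Corollary 10 then gives $d_{TV}(X_n,N)\asymp\sqrt{\delta_{k,l}(X_n)}$. So the exponent in (3) cannot be improved for any pair $(k,l)$.

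## References

[1] E. Azmoodeh, S. Campese, G. Poly, *Fourth moment theorems for Markov diffusion generators*, J. Funct. Anal. 266 (2014), 2341–2359.

[2] E. Azmoodeh, D. Gasbarra, *New moments criteria for convergence towards normal product/tetilla laws*, arXiv:1708.07681.

[3] E. Azmoodeh, D. Malicet, G. Mijoule, G. Poly, *Generalization of the Nualart–Peccati criterion*, Ann. Probab. 44 (2016), 924–954; arXiv:1305.6579.

[4] A. Basse-O'Connor, D. Kramer-Bang, C. Svendsen, *Fourth-moment theorems for sums of multiple integrals*, arXiv:2502.03596.

[5] Z. Chen, X.-D. Li, *Rate of convergence for the Wiener–Itô chaos in $W_p$ for $1\le p<\infty$*, arXiv:2611.11408.

[6] R. Herry, D. Malicet, G. Poly, *Superconvergence phenomenon in Wiener chaoses*, arXiv:2303.02628.

[7] M. Ledoux, *Chaos of a Markov operator and the fourth moment condition*, Ann. Probab. 40 (2012), 2439–2459.

[8] P. Mansanarez, G. Poly, Y. Swan, *Edgeworth expansion on Wiener chaos*, arXiv:2510.14002.

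[9] I. Nourdin, G. Peccati, *Stein's method on Wiener chaos*, Probab. Theory Related Fields 145 (2009), 75–118.

[10] I. Nourdin, G. Peccati, *The optimal fourth moment theorem*, Proc. Amer. Math. Soc. 143 (2015), 3123–3133.

[11] D. Nualart, G. Peccati, *Central limit theorems for sequences of multiple stochastic integrals*, Ann. Probab. 33 (2005), 177–193.
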